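\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{dfn}{Definition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\EL}{\mathcal{E}}
\newcommand{\Req}{\mathcal{R}}
\newcommand{\oH}{\omega_{\mathcal{H}}}
\newcommand{\dx}{d^{\,n}x}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Observable Forms and Covariant Poisson Brackets\\ in Classical Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Forger and Salles showed that the Peierls\,--\,De\,Witt bracket of the integrals of two hamiltonian $(n-1)$-forms over a Cauchy surface is the integral of their multisymplectic bracket. We determine how far this extends, for regular hyperbolic first order theories in any space-time dimension $n\geq2$. An explicit formula of the same kind holds for all forms, of any degree and any differential order, whose exterior derivative on solutions depends only on the point of multiphase space. This condition is also necessary: a form satisfies it as soon as such a formula exists for its brackets with the smeared fields, or for the brackets between its own smearings. Hamiltonian forms of lower degree need not admit any such formula. Under an additional convexity hypothesis, which cannot be dropped, we also find the largest class of $(n-1)$-forms that is closed under smearing and under the bracket.
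\end{abstract}

\section{Introduction}

Classical field theory has two Poisson brackets that make no reference to a choice of time. The bracket of Peierls and De\,Witt acts on functionals on the space of solutions. It is built from the causal Green function of the linearized equations, and it is the Poisson bracket of the natural symplectic form on that space~\cite{KS,FR}. The multisymplectic bracket~\cite{GS,Ki} acts, by pointwise algebra, on certain differential forms on a finite-dimensional multiphase space~$P$. The two settings are connected by integration: a $k$-form $f$ and a $k$-dimensional submanifold $S$ of the $n$-dimensional space-time $M$ define the functional
\begin{equation}\label{eq:funct}
 \F_{S,f}[\phi]=\int_S\phi^*f .
\end{equation}

Forger and Salles~\cite[Theorem 6]{FS} proved that, for every Cauchy surface $\Sigma$,
\begin{equation}\label{eq:FS}
 \{\F_{\Sigma,f},\F_{\Sigma,g}\}=\F_{\Sigma,\{f,g\}},\qquad \{f,g\}=i_{X_g}i_{X_f}\oH ,
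\end{equation}
when $f$ and $g$ are $(n-1)$-forms of spatially compact support that are hamiltonian, $df=i_{X_f}\oH$, with projectable vector fields. They expected similar arguments to apply in the other degrees, and they asked which spaces of forms inherit an algebraic structure from the functionals. The question matters because hamiltonian $(n-1)$-forms are conserved currents, and an interacting theory usually has few of those.

Several other sufficient conditions are known. Conserved currents of higher differential order carry a bracket of this kind~\cite{BH}. So do the currents that are affine in the multimomenta, whose Lie algebra is studied in~\cite{GMM}. For forms of lower degree, a relation with equal-time brackets was proposed by Kanatchikov~\cite{Ka} and examined for special pairs of degrees by H\'elein and Kouneiher~\cite{HK}. The closest result is that of de Le\'on, Maceda, Gaset and Izquierdo-L\'opez~\cite{LMGI}. Up to a constant depending on the degrees, they obtain the formula
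\begin{equation}\label{eq:main}
 \{\F_{S,f},\F_{T,g}\}=\F_{S\cap T,\{f,g\}}
\end{equation}
in all degrees, for their special Dirac--Hamiltonian forms. These obey a balance law, and their differentials are, up to horizontal terms, contractions of the multisymplectic form with vertical (multi)vector fields. Verticality excludes, for instance, the energy-momentum currents. On the other hand, \cite{LMGI} allows singular lagrangians, which are not treated here.

The purpose of this paper is to find conditions that are both sufficient and necessary. We allow forms to depend on any finite number of derivatives of the fields. We say that $f$ and $g$ \emph{have a covariant bracket} if some form $\{f,g\}$ makes~\eqref{eq:main} true for all Cauchy surfaces and all transversal submanifolds $S,T$ of them. We call $f$ \emph{observable} if there is a horizontal form $A_f$ on $P$ with
\[
 d(\phi^*f)=\phi^*A_f\qquad\text{for all solutions }\phi .
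\]
This notion is adapted from~\cite{HK}, where a condition of this kind is imposed for all hamiltonians at once, and it is the balance law used in~\cite{LMGI}. We impose it for the given dynamics only and require nothing else. The results are as follows.
\begin{itemize}
\item Any two observable forms have a covariant bracket, given by an explicit formula (Theorem~\ref{thm:bracket}). For the theories considered here, this covers the forms of \cite{FS,BH,GMM,LMGI} and many others.
\item Conversely, a form that has a covariant bracket with every smeared field is observable (Theorem~\ref{thm:fields}).
\item The smearings of a form have covariant brackets with each other exactly when it is observable and, on solutions, of first order (Theorem~\ref{thm:self}).
\item Under a convexity hypothesis, there is a largest class of $(n-1)$-forms closed under smearing and covariant brackets. It consists of the forms $Y^ip_i^\mu\,\dx_\mu+\beta$, where $Y$ is a vertical vector field and $\beta$ a form on the configuration bundle (Theorem~\ref{thm:Lie}).
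\end{itemize}
We also show that~\eqref{eq:FS} does not extend to the hamiltonian forms of any other pair of degrees (Proposition~\ref{prp:counter}).

The converse statements come from tilting the Cauchy surface. The symbol of a bracket is a rational function of the conormal, and covariance forbids it to have poles at characteristic covectors. The dependence of equal-time commutators on the normal is an old theme of current algebra~\cite{GJ}, as is the use of positivity to show that Schwinger terms cannot cancel~\cite{BD}.

Section~2 fixes the setting, and Section~3 describes the bracket of local functionals and its dependence on the Cauchy surface. Section~4 studies observable forms. Section~5 contains the analysis of symbols. The main theorems are proved in Section~6, and Section~7 lists what remains open.

\section{Geometric setup and hypotheses}

Let $M$ be an oriented manifold of dimension $n\geq2$ and $E$ a fiber bundle over $M$ with $N$-dimensional fibers. Let $L\,\dx$ be a first order lagrangian whose Legendre map $p_i^\mu=\partial L/\partial q^i_\mu$ is a diffeomorphism from the jet bundle $JE$ onto the ordinary multiphase space~$P$. We identify these two spaces and write $\phi$ for the first jet of a section $\varphi$ of~$E$. With $\dx_\mu=i_{\partial_\mu}\dx$ and $H=p_i^\mu q^i_\mu-L$, we have
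\[
 \theta_{\mathcal H}=p_i^\mu\,dq^i\wedge\dx_\mu-H\,\dx,\qquad \oH=-d\theta_{\mathcal H}.
\]
The equations of motion say that $\phi^*i_X\oH=0$ for all $X$. Equivalently, $\EL_i=0$, where $\EL_i=D_\mu p_i^\mu-\partial L/\partial q^i$ and $D_\mu$ is the total derivative. Their symbol is the symmetric matrix
\[
 W(\xi)_{ij}=W^{\mu\nu}_{ij}\xi_\mu\xi_\nu,\qquad W^{\mu\nu}_{ij}=\frac{\partial^2L}{\partial q^i_\mu\,\partial q^j_\nu}.
\]
We assume throughout:
\begin{itemize}
\item[(H1)] At each point of $P$ there is a hyperplane of covectors such that $W(\xi)$ is negative definite for all $\xi\neq0$ in it.
\end{itemize}

A \emph{local form} $f$ is a horizontal form on some finite jet bundle $J^rE$. It assigns a form $f[\phi]$ on $M$ to each field, and $df$ is the local form with $(df)[\phi]=d(f[\phi])$. Any differential form on $P$ or on $E$ defines a local form by pull-back, and we read~\eqref{eq:funct} as $\int_Sf[\phi]$. The set $\supp f\subset M$ is the closure of the projection of the support of~$f$. The linearization of $f$ at a given field is a linear differential operator $u\mapsto\delta f(u)$ on sections of $V=\varphi^*\mathrm{Ver}\,E$.

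Along a field satisfying $\EL=0$, put
\[
 \J u=\delta\EL(u)\,\dx,\qquad \pi_i(u)=\delta p_i^\mu(u)\,\dx_\mu,\qquad \varpi(u,v)=u\cdot\pi(v)-v\cdot\pi(u),
\]
where the dot pairs $V$ with $V^*$. A change of fiber coordinates adds to $\pi_i(u)$ a term $s_{ij}u^j$ with $s_{ij}$ symmetric, which drops out of $\varpi$ and of all brackets below. The symmetry of the second variation gives
\begin{equation}\label{eq:green}
 d\varpi(u,v)=u\cdot\J v-v\cdot\J u .
\end{equation}
Sections with $\J u=0$ are called \emph{Jacobi fields}.

The Peierls\,--\,De\,Witt bracket requires Green operators. We therefore use the word \emph{solution} for a smooth field satisfying $\EL=0$ on a connected open set $U\subset M$, together with a globally hyperbolic metric on $U$ having two properties. First, $W(\tau)$ is positive definite along $\phi$ for all timelike covectors~$\tau$. Second, there are continuous operators $\Delta_\pm$ from compactly supported smooth sections to smooth sections, with $\J\Delta_\pm j=j$ and $\supp\Delta_\pm j\subset J^\pm(\supp j)$. The metric may depend on the solution.

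Let $\Req^1=P$, and let $\Req^r\subset J^rE$ be defined by $D_I\EL_i=0$ for $|I|\leq r-2$. Our second standing hypothesis is local solvability:
\begin{itemize}
\item[(H2)] Every point of every $\Req^r$ is the jet of a solution.
\end{itemize}

\begin{rmk}
The sign conditions on $W$ are Christodoulou's regular hyperbolicity~\cite{Ch}, and they permit several characteristic cones. Both hypotheses hold whenever $W(\xi)=\mathsf g(\xi,\xi)\,\mathsf h$, with $\mathsf g$ of signature $(+,-,\dots,-)$ and $\mathsf h$ positive definite, both depending on the point of~$P$. In that case (H2) follows from local existence for quasilinear wave equations~\cite[Chapter 9]{Ri} and from the existence of Green operators for normally hyperbolic operators on globally hyperbolic manifolds~\cite[Chapter 3]{BGP}.
\end{rmk}

Since $\det W(\xi)$ is a nonzero polynomial, multiplication by $W(\xi)$ is injective on polynomial rows. Hence the equations $D_I\EL_i=0$ with $|I|=r-1$ are independent affine conditions on the derivatives of order $r+1$. This has two consequences. Each $\Req^{r+1}\to\Req^r$ is an affine bundle. Also, by Hadamard's lemma and a partition of unity, a local form that vanishes \emph{on shell}, that is, on $\Req^r$, can be written as $\sum C^{iI}D_I\EL_i$. In particular, its linearization vanishes on Jacobi fields.

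We say that a local form is \emph{of first order} if it agrees on shell with a horizontal form on~$P$. To test this, take a chart in which $dx^0$ is timelike. Since $W(dx^0)$ is invertible, every linear differential operator $\ell$ on $V$ can be written as $C\J+\ell^{\rm red}$, where each term of the \emph{reduced} operator $\ell^{\rm red}$ contains $\partial_0$ at most once. This does not raise the order. On principal symbols, it is division by $W(\zeta)$ with a remainder of degree at most one in~$\zeta_0$.

\begin{lem}\label{lem:order}
Suppose that, along every solution, each point has such a chart on which $(\delta f)^{\rm red}$ has order at most one. Then $f$ is of first order.
\end{lem}

\begin{proof}
A tangent vector to a fiber of $\Req^r\to P$ is based at the jet of a solution at some point~$x$, and it lifts to $\Req^{r'}$ for every $r'>r$. It is therefore the $r$-jet of a section $u$ whose $1$-jet vanishes at $x$ and for which $\J u$ vanishes at $x$ to any prescribed order. Thus $\delta f(u)(x)=0$. The fibers are connected, so $f$ descends to~$P$.
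\end{proof}

\section{Local functionals and their brackets}

Fix a solution with domain $U$. Cauchy surfaces are taken to be smooth and spacelike, and each is oriented as the boundary of its past. They are exactly the level sets of Cauchy temporal functions~\cite{BS}. These are the smooth functions with timelike differential that increase from $-\infty$ to $\infty$ along inextendible future directed causal curves. Such functions exist, and they are stable under convex combinations and under $C^1$-small perturbations supported in a fixed compact set.

For Jacobi fields $u,v$, one of spatially compact support, $\Omega(u,v)=\int_\Sigma\varpi(u,v)$ does not depend on the Cauchy surface. Put $\Delta=\Delta_+-\Delta_-$. Integrating~\eqref{eq:green} over the past and the future of $\Sigma$ gives
\begin{equation}\label{eq:Delta}
 \Omega(u,\Delta j)=\int_Uu\cdot j
\end{equation}
for every Jacobi field $u$. The \emph{Cauchy data} of $u$ are the pull-backs $u_0$ and $u_1$ of $u$ and $\pi(u)$ to~$\Sigma$.

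\begin{lem}\label{lem:cauchy}
Smooth compactly supported Cauchy data determine a unique Jacobi field, and it has spatially compact support. If the surface and the data depend smoothly on a parameter, with supports in a fixed compact set, the Jacobi field depends continuously on it in the $C^\infty$ topology.
\end{lem}

\begin{proof}
Uniqueness follows from~\eqref{eq:Delta}. The data and the equation determine the Taylor series of $u$ along $\Sigma$, and Borel's lemma gives a compactly supported $\tilde u$ with this series. Then $\J\tilde u$ is flat on $\Sigma$, so it splits into smooth parts $j_\pm$ supported in $J^\pm(\Sigma)$. Take $u=\tilde u-\Delta_+j_+-\Delta_-j_-$. With a parameter, $\tilde u$ and $j_\pm$ can be chosen smooth in it.
\end{proof}

Let $f$ be a local $k$-form and $S\subset\Sigma$ a closed oriented $k$-dimensional submanifold without boundary. Eliminating normal derivatives by means of $\J u=0$, we obtain
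\begin{equation}\label{eq:F01}
 \F_{S,f}'[\phi]\cdot u=\int_S\delta f(u)=\langle\mathsf F_0,u_0\rangle+\langle\mathsf F_1,u_1\rangle
\end{equation}
for Jacobi fields with compactly supported data. The distributions $\mathsf F_0,\mathsf F_1$ on $\Sigma$ are uniquely determined. They are supported in $S\cap\supp f$ and conormal to $S$, and they are smooth if $S=\Sigma$.

The hamiltonian vector field of a functional is $X_\F=-\Delta\F'$, and the Peierls\,--\,De\,Witt bracket is $\{\F,\mathcal G\}=\F'\cdot X_{\mathcal G}$. By~\eqref{eq:Delta}, $X_\F$ is characterized by $\Omega(X_\F,u)=\F'\cdot u$; see~\cite{FR} and \cite[Theorems 3 and 4]{FS}. For $\F_{S,f}$ it therefore has Cauchy data $(\mathsf F_1,-\mathsf F_0)$. If $\mathsf G_0,\mathsf G_1$ belong to $\F_{T,g}$, with $T\subset\Sigma$, then
\begin{equation}\label{eq:PB}
 \{\F_{S,f},\F_{T,g}\}[\phi]=\langle\mathsf F_0,\mathsf G_1\rangle-\langle\mathsf G_0,\mathsf F_1\rangle .
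\end{equation}
We call $(\Sigma,S,T)$ \emph{admissible} if $S$ and $T$ are transversal in $\Sigma$ and one of the sets $S\cap\supp f$, $T\cap\supp g$ is compact. Distributions conormal to transversal submanifolds can be multiplied~\cite[Theorem 8.2.10]{Ho}. So the right side of~\eqref{eq:PB} is defined for all admissible triples, and this is how the bracket is understood when both functionals are singular or one has noncompact support.

\begin{dfn}\label{def:cov}
Local forms $f,g$ of degrees $k,l\leq n-1$, with $k+l\geq n-1$, \textbf{have a covariant bracket} if for every solution $\phi$ there is a smooth $(k+l-n+1)$-form $h_\phi$ on its domain such that
\[
 \{\F_{S,f},\F_{T,g}\}[\phi]=\int_{S\cap T}h_\phi
\]
for all admissible triples. If $h_\phi=h[\phi]$ for a local form $h$, we call $h$ a covariant bracket of $f$ and~$g$.
\end{dfn}

Intersections are oriented so that $S\cap\Sigma=S$ and $\Sigma\cap T=T$. We do not require $h_\phi$ to depend locally or continuously on $\phi$, $f$ or~$g$, which makes the converse theorems stronger.

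For a local $(n-1)$-form $f$ with compact support in $U$, let $w_{\Sigma,f}$ be the hamiltonian vector field of $\F_{\Sigma,f}$ at~$\phi$. It is a smooth Jacobi field, and its jet at $x\in\Sigma$ depends only on the germs of $\Sigma$ and $\delta f$ at~$x$. The next statement is thus a local criterion for an arbitrary pair.

\begin{prp}\label{prp:var}
Let $f,g$ be local $(n-1)$-forms with compact support in $U$, and put
\[
 \Phi_\Sigma=d\bigl(\delta f(w_{\Sigma,g})\bigr)-d\bigl(\delta g(w_{\Sigma,f})\bigr).
\]
A form $h_\phi$ as in Definition~\ref{def:cov} exists if and only if, for each $x$, the value $\Phi_\Sigma(x)$ is the same for all Cauchy surfaces through~$x$. This value is then $dh_\phi(x)$.
\end{prp}

\begin{proof}
For a smooth family $\Sigma_\epsilon$ of Cauchy surfaces with velocity field $Y$, let
\[
 B(\epsilon,\epsilon')=\Omega(w_{\Sigma_\epsilon,f},w_{\Sigma_{\epsilon'},g})
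 =\int_{\Sigma_\epsilon}\delta f(w_{\Sigma_{\epsilon'},g})=-\int_{\Sigma_{\epsilon'}}\delta g(w_{\Sigma_\epsilon,f}).
\]
Differentiate the first integral in $\epsilon$ and the second in $\epsilon'$. Both partial derivatives are continuous by Lemma~\ref{lem:cauchy}. Hence the bracket $B(\epsilon,\epsilon)$ satisfies
\begin{equation}\label{eq:var}
 \frac{d}{d\epsilon}B(\epsilon,\epsilon)=\int_{\Sigma_\epsilon}i_Y\Phi_{\Sigma_\epsilon}.
\end{equation}
If $h_\phi$ exists, use the flow of an arbitrary compactly supported $Y$. This gives $\int_\Sigma i_Y(\Phi_\Sigma-dh_\phi)=0$, so $\Phi_\Sigma=dh_\phi$ at the points of~$\Sigma$.

Conversely, the common values define a compactly supported $n$-form $\Phi$, and a foliation by Cauchy surfaces shows that it is smooth. Any two Cauchy surfaces are joined by a smooth family. The bracket vanishes for surfaces to the past, or to the future, of both supports. By~\eqref{eq:var} it therefore equals $\int_{J^-(\Sigma)}\Phi$, and $\int_U\Phi=0$. Take for $h_\phi$ a compactly supported primitive of~$\Phi$.
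\end{proof}

\section{Observable forms}

\begin{dfn}
A local form $f$ of degree at most $n-1$ is \textbf{observable} if $df$ is of first order. The horizontal form on $P$ that agrees with $df$ on shell is denoted by $A_f$.
\end{dfn}

Let $f$ be observable of degree $n-1$. Write $df-A_f=\sum C^{iI}D_I\EL_i\,\dx$ and define its \emph{characteristic} $Q_f^i=\sum(-D)_IC^{iI}$, as one does for conservation laws~\cite{Ol}. Define horizontal forms $a_{f,i}$ on $P$, of the same degree as $f$, by
\begin{equation}\label{eq:a}
 \frac{\partial A_f}{\partial q^i_\mu}=dx^\mu\wedge a_{f,i}.
\end{equation}

\begin{prp}\label{prp:top}
If $f$ is observable of degree $n-1$, then for every Jacobi field $u$ with compactly supported data,
\[
 \int_\Sigma\delta f(u)=\int_\Sigma\bigl(\varpi(Q_f,u)+a_f\cdot u\bigr).
\]
Thus $\mathsf F_1=Q_f$ and $\mathsf F_0=a_f-\pi(Q_f)$ on $\Sigma$. In particular, $Q_f$ is unique on shell.
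\end{prp}

\begin{proof}
For an arbitrary section $u$, linearization and integration by parts give
\[
 d\,\delta f(u)=\delta A_f(u)+Q_f\cdot\J u+d(C'\J u),\qquad \delta A_f(u)=d(a_f\cdot u)+b\cdot u,
\]
with a differential operator $C'$ and a $V^*$-valued $n$-form $b$. By~\eqref{eq:green}, the form
\[
 \kappa(u)=\delta f(u)-C'\J u-a_f\cdot u-\varpi(Q_f,u)
\]
satisfies $d\kappa(u)=(b+\J Q_f)\cdot u$. Integrating over $U$ with $u$ of compact support shows that $b+\J Q_f=0$. Integrating over $J^-(\Sigma)$ then shows that $\int_\Sigma\kappa(u)=0$ for such~$u$. A Jacobi field with compactly supported data can be cut off without changing its jets along $\Sigma$, and the claim follows.
\end{proof}

For horizontal forms on $P$, observability is an algebraic condition. Part (c) of the next lemma is the classical description of first order null divergences.

\begin{lem}\label{lem:hor}
Let $f$ be a horizontal $k$-form on $P$, $k\leq n-1$, and put $\sigma_j(\xi)=\xi_\mu\,\partial f/\partial q^j_\mu$.
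\begin{itemize}
\item[(a)] $f$ is observable if and only if there are horizontal $(k+1)$-forms $c^i$ on $P$ with
\begin{equation}\label{eq:hor}
 \xi\wedge\sigma_j(\xi)=c^i\,W(\xi)_{ij}\qquad\text{for all }\xi .
\end{equation}
In that case $df=A_f+c^i\EL_i$.
\item[(b)] If $f$ is observable, then $c^i=Q_f^i\,\dx$ for $k=n-1$, and $c^i=0$ for $k\leq n-2$.
\item[(c)] $\xi\wedge\sigma_j(\xi)$ vanishes identically if and only if $f$ is the local form defined by a differential form on~$E$.
\end{itemize}
\end{lem}

\begin{proof}
Both $df$ and the $\EL_i$ are affine in the second derivatives, with linear parts $\xi\wedge\sigma_j(\xi)$ and $W(\xi)_{ij}$. The $N$ linear parts of the $\EL_i$ are independent, so (a) is linear algebra. The first claim of (b) is the definition of~$Q_f$. For the second, take the exterior product of~\eqref{eq:hor} with~$\xi$. This gives $\xi\wedge c^i=0$ for a dense set of $\xi$, so $c^i=0$ when $k+1<n$.

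In (c), a form on $E$ has a differential without second derivatives, which gives one implication. We prove the other by induction on~$k$. Write $\sigma_j(\xi)=\xi_\mu\sigma_j^\mu$ and contract $dx^\mu\wedge\sigma_j^\nu+dx^\nu\wedge\sigma_j^\mu=0$ with~$\partial_\mu$. The result is
\[
 \sigma_j(\xi)=\xi\wedge f_j,\qquad f_j=(n-k+1)^{-1}\,i_{\partial_\mu}\sigma_j^\mu .
\]
For $k=0$ this says that $f$ is a function on $E$. For $k>0$, the symmetry of second derivatives gives
\[
 \eta\wedge\xi_\mu\frac{\partial f_j}{\partial q^i_\mu}=\xi\wedge\eta_\mu\frac{\partial f_i}{\partial q^j_\mu}.
\]
Take the exterior product with $\xi$ and let $\eta$ vary. Since $k<n$, each $f_j$ satisfies the hypothesis, so it comes locally from a form on~$E$. Writing $v$ for the velocities, we have
\[
 f(v)=f(0)+q^j_\mu\,dx^\mu\wedge\int_0^1f_j(tv)\,dt .
\]
Here $q^j_\mu\,dx^\mu$ is the local form of $dq^j$, and replacing $v$ by $tv$ amounts to replacing $dq$ by $t\,dq$. So $f$ comes locally from a form on~$E$. A form on $E$ of degree at most $n$ is determined by its pull-backs under local sections, so these forms patch together.
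\end{proof}

\begin{prp}\label{prp:low}
If $f$ is observable of degree $k\leq n-2$, then $A_f$ comes from a closed form on $E$, and~\eqref{eq:a} has a unique solution $a_f$. For every $S\subset\Sigma$ and every Jacobi field $u$ with compactly supported data,
\[
 \int_S\delta f(u)=\int_Sa_f\cdot u .
\]
\end{prp}

\begin{proof}
Since $dA_f$ vanishes on shell, Lemma~\ref{lem:hor} gives $dA_f=c^i\EL_i$, with $c=0$ if $k<n-2$. If $k=n-2$, then $\int_\Sigma\delta A_f(u)=\int_\Sigma d\,\delta f(u)=0$. So the characteristic of $A_f$ vanishes along every solution, and $c=0$ by (H2). In both cases $A_f$ comes from a form $\alpha$ on $E$ with $d\alpha=0$.

Cartan's formula now gives $\delta A_f(u)=d(\varphi^*i_u\alpha)$ for all sections $u$. Comparing the coefficients of $\partial_\mu u^i$ shows that $a_f\cdot u=\varphi^*i_u\alpha$ solves~\eqref{eq:a}. The solution is unique because $k<n$.

For a Jacobi field $u$, the form $\delta f(u)-a_f\cdot u$ is therefore closed. By Lemma~\ref{lem:cauchy} and a partition of unity, we may assume that the data of $u$ are supported in a ball in~$\Sigma$. The pull-back of this form to $\Sigma$ then has compact support in the ball and degree $k<\dim\Sigma$. It has a compactly supported primitive, so its integral over $S$ vanishes.
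\end{proof}

For the most common lagrangians, the horizontal observable forms can be listed.

\begin{prp}\label{prp:sigma}
Let $n\geq3$, and let $L$ be $\frac12\mathsf g^{\mu\nu}\mathsf h_{ij}q^i_\mu q^j_\nu$ plus terms affine in the velocities, with coefficients on $E$, $\mathsf g$ lorentzian and $\mathsf h$ positive definite. The observable horizontal $(n-1)$-forms on $P$ are exactly
\[
 f=Y^ip_i^\mu\,\dx_\mu+C^\nu_{ij}\Bigl(\mathsf g^{\mu\kappa}q^i_\kappa q^j_\nu-\tfrac12\delta^\mu_\nu\,\mathsf g^{\kappa\lambda}q^i_\kappa q^j_\lambda\Bigr)\dx_\mu+\beta ,
\]
where $Y^i$ and $C^\nu_{ij}=C^\nu_{ji}$ depend only on the point of $E$ and $\beta$ comes from a form on~$E$.
\end{prp}

\begin{proof}
These forms satisfy~\eqref{eq:hor} with $Q_i:=\mathsf h_{ij}Q^j=\mathsf h_{ij}Y^j+C^\nu_{ij}q^j_\nu$.

Conversely, fix a point of $E$ and regard $f^\mu$ and $Q_i$ as functions of the velocities~$v$. Equation~\eqref{eq:hor} says that $\partial_\mu\bigl(f^\mu(\partial y)\bigr)=Q_i(\partial y)\,\Box y^i$ for all maps $y:\mathbb R^n\to\mathbb R^N$, where $\Box=\mathsf g^{\mu\nu}\partial_\mu\partial_\nu$. Linearize at a solution of $\Box y=0$ in a compactly supported direction and integrate. This gives $\Box\bigl(Q_i(\partial y)\bigr)=0$. For null $\xi,\eta$ and $y=v\cdot x+\frac12(\xi\cdot x)^2e+\frac12(\eta\cdot x)^2e'$, we obtain
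\[
 \mathsf g(\xi,\eta)\,Q_i''(v)(\xi\otimes e,\eta\otimes e')=0 .
\]
Since $n\geq3$, the pairs with $\mathsf g(\xi,\eta)\neq0$ are dense among null pairs. Null covectors span, so $Q_i=\mathsf h_{ij}Y^j+C^\nu_{ij}v^j_\nu$. Next, $\int C^\nu_{ij}\,\partial_\nu y^j\,\Box y^i=0$ for all compactly supported $y$, which forces $C^\nu_{ij}$ to be symmetric. Subtracting the first two terms of the stated expression and applying Lemma~\ref{lem:hor}(c) finishes the proof.
\end{proof}

The energy-momentum currents are the case $C^\nu_{ij}=X^\nu\mathsf h_{ij}$, so for $N>1$ there are many further observable forms. For $n=2$ the class is larger still. If $x^\pm$ are null coordinates for $\mathsf g$, every form $f_+(x,q,q_+)\,dx^++f_-(x,q,q_-)\,dx^-$ is observable.

\section{Symbols and characteristic covectors}

Fix a point in the domain of a solution and a timelike covector $\tau$ at that point. A real covector $\eta\neq0$ is \emph{characteristic} if $K_\eta=\ker W(\eta)\neq0$. Part (a) below is a standard property of definite quadratic matrix pencils; compare~\cite{Du}.

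\begin{lem}\label{lem:pencil}
\begin{itemize}
\item[(a)] If $\eta$ is characteristic, then $W(\eta+y\tau)^{-1}$ has a simple pole at $y=0$. Its residue $R$ is a real symmetric semidefinite matrix with range $K_\eta$.
\item[(b)] Let $\lambda(\zeta)$ be a polynomial row of degree at most one in the direction $\tau$. If $\lambda(\eta)$ annihilates $K_\eta$ for every characteristic $\eta$, then $\lambda=0$.
\end{itemize}
\end{lem}

\begin{proof}
The hyperplane of (H1) is transversal to $\tau$. For $\xi\neq0$ in it, put $W_t=W(\xi+t\tau)$. For $e\in\mathbb C^N\setminus\{0\}$, the real quadratic polynomial $e^*W_te$ has positive leading coefficient and is negative at $t=0$. So its roots are real and nonzero, and its derivative at each root has the sign of that root. Hence every zero $t_0$ of $\det W_t$ is real, and $dW_t/dt$ at $t_0$ restricts to a definite form $B$ on $K=\ker W_{t_0}$. With respect to $K\oplus K^\perp$,
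\[
 W_{t_0+y}=\begin{pmatrix}yB+O(y^2)&O(y)\\O(y)&B'+O(y)\end{pmatrix}
\]
with $B'$ invertible. The inverse is $y^{-1}\operatorname{diag}(B^{-1},0)+O(1)$. Every characteristic $\eta$ has the form $\xi+t_0\tau$, which proves (a).

In (b), the rational function $\lambda(\xi+t\tau)W_t^{-1}$ has no poles, by what was just shown, and it tends to zero at infinity. So it vanishes. The covectors $\xi+t\tau$ are dense, hence $\lambda=0$.
\end{proof}

Let $\lambda(\nu,\zeta)$ and $\lambda'(\nu,\zeta)$ be rows that are polynomial in two covectors and homogeneous in $\zeta$ of degrees $m$ and $m'$, with $r=m+m'\geq2$. For $\det W(\nu)\neq0$, put
\[
 \rho_{\lambda,\lambda'}(\nu)=\res\ \lambda(\nu,\tau+t\nu)\,W(\tau+t\nu)^{-1}\,\lambda'(\nu,\tau+t\nu)^T,
\]
where $\res$ is the coefficient of $t^{-1}$ in the expansion at $t=\infty$.

\begin{lem}\label{lem:pole}
The function $\rho_{\lambda,\lambda'}$ is rational. If $\eta$ is characteristic and $\nu=\eta-s\tau$, then
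\[
 \rho_{\lambda,\lambda'}(\nu)=-s^{-r}\,\lambda(\nu,\eta)\,R\,\lambda'(\nu,\eta)^T+O(1)\qquad(s\to0).
\]
\end{lem}

\begin{proof}
Let $\Psi(\nu,\zeta)=\lambda(\nu,\zeta)W(\zeta)^{-1}\lambda'(\nu,\zeta)^T$ and $z=1/t$. Then $\Psi(\nu,\tau+t\nu)=t^{r-2}\Psi(\nu,\nu+z\tau)$. So $\rho_{\lambda,\lambda'}(\nu)$ is the Taylor coefficient of $z^{r-1}$ in $\Psi(\nu,\nu+z\tau)$, which is rational in~$\nu$. For $\nu=\eta-s\tau$, Lemma~\ref{lem:pencil} gives
\[
 \Psi(\nu,\nu+z\tau)=\frac{\lambda(\nu,\eta)R\lambda'(\nu,\eta)^T}{z-s}+\Psi_0(s,z),
\]
with $\Psi_0$ holomorphic near $(0,0)$. The coefficient of $z^{r-1}$ in $(z-s)^{-1}$ is $-s^{-r}$.
\end{proof}

We now show that these functions occur as symbols of brackets. A \emph{Cauchy chart} is an oriented chart in which $x^0$ is the restriction of a Cauchy temporal function. By a translation, any given point of it may be taken as the origin. Let $\chi$ be a test function equal to $1$ near the origin. For $\nu$ close to $dx^0$, the zero set $\Sigma_\nu$ of $x^0+\chi\,(\nu\cdot x-x^0)$ is a Cauchy surface, and near the origin it is the hyperplane $\nu\cdot x=0$. Principal symbols are taken at the origin, with $\partial_\mu$ replaced by $\zeta_\mu$.

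\begin{lem}\label{lem:symbol}
Let $\ell$ and $\ell'^{\mu}$ be scalar valued differential operators on $V$ of orders at most $m$ and $m'$, with symbols $\lambda$ and $\lambda'^{\mu}$ of these degrees, and let $r=m+m'\geq2$. Let $g$ be a local $(n-1)$-form of compact support such that, near the origin and on Jacobi fields,
\[
 \delta g(u)=\psi\;\ell'^{\mu}(u)\,\dx_\mu,\qquad \psi=\frac{(\tau\cdot x)^{r-1}}{(r-1)!}.
\]
Then $\ell(w_{\Sigma_\nu,g})(0)=(-1)^{m'-1}\rho_{\lambda,\lambda'}(\nu)$, where $\lambda'=\nu_\mu\lambda'^{\mu}$.
\end{lem}

\begin{proof}
After a linear change of coordinates of determinant one, $\nu=dx^0$. On Jacobi fields and along $\Sigma_\nu$, write
\[
 \ell(u)=\ell_0u_0+\ell_1u_1,\qquad \ell'^{0}(u)=\ell_0'u_0+\ell_1'u_1,
\]
with tangential operators of orders at most $m$, $m-1$, $m'$, $m'-1$. Near the origin, $w_{\Sigma_\nu,g}$ has Cauchy data $(\ell_1'^{\,*}\psi,-\ell_0'^{\,*}\psi)$, where the star denotes the formal adjoint. So
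\[
 \ell(w_{\Sigma_\nu,g})=(\ell_0\ell_1'^{\,*}-\ell_1\ell_0'^{\,*})\,\psi\qquad\text{on }\Sigma_\nu .
\]
This operator has order at most $r-1$. The value at the origin is therefore its symbol of that degree at the tangential part of $\tau$, namely $(-1)^{m'-1}(\lambda_0\lambda_1'^{\,T}+\lambda_1\lambda_0'^{\,T})$.

On the other hand, let $\Pi=W^{0\mu}\zeta_\mu$ be the symbol of $u_1$. On the line $\zeta=\tau+t\nu$ we have $\Pi=tA+B$ and $W=t^2A+t(B+B^T)+W(\tau)$, where $A=W^{00}$ and $B=W^{0\mu}\tau_\mu$. Hence
\[
 W^{-1}=t^{-2}A^{-1}-t^{-3}A^{-1}(B+B^T)A^{-1}+O(t^{-4}),
\]
which gives
\[
 \res W^{-1}=\res\Pi W^{-1}\Pi^T=0,\qquad \res\Pi W^{-1}=\res W^{-1}\Pi^T=1 .
\]
Now $\lambda=\lambda_0+\lambda_1\Pi$ and $\lambda'=\lambda_0'+\lambda_1'\Pi$ modulo polynomial multiples of $W$, and these multiples do not contribute to $\res$. So $\rho_{\lambda,\lambda'}(\nu)=\lambda_0\lambda_1'^{\,T}+\lambda_1\lambda_0'^{\,T}$.
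\end{proof}

\section{Covariant brackets}

\subsection{The bracket of observable forms}

For an observable form $f$ of degree at most $n-2$, we put $Q_f=0$.

\begin{thm}\label{thm:bracket}
Let $f$ and $g$ be observable forms of any differential order and of degrees $k,l\leq n-1$, with $k+l\geq n-1$. Then the local form
\begin{equation}\label{eq:bracket}
 \{f,g\}=\varpi(Q_f,Q_g)+a_f\cdot Q_g-a_g\cdot Q_f
\end{equation}
is a covariant bracket of $f$ and $g$. That is, for all solutions and all admissible triples,
\[
 \{\F_{S,f},\F_{T,g}\}=\F_{S\cap T,\{f,g\}} .
\]
\end{thm}

\begin{proof}
Insert Propositions~\ref{prp:top} and~\ref{prp:low} into~\eqref{eq:PB}. If $k=l=n-1$, the result is the integral over $\Sigma$ of
\[
 \bigl(a_f-\pi(Q_f)\bigr)\cdot Q_g-\bigl(a_g-\pi(Q_g)\bigr)\cdot Q_f ,
\]
which is~\eqref{eq:bracket}. If $k<l=n-1$, then $\mathsf F_1=0$ and the result is $\int_Sa_f\cdot Q_g$. The case $l<k=n-1$ follows by antisymmetry. If $k,l<n-1$, then $\mathsf F_1=\mathsf G_1=0$ and both sides vanish.
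\end{proof}

\subsection{Hamiltonian forms}

The theorem of Forger and Salles is contained in the case $A_f=A_g=0$ of the next statement. Projectability is not needed, and only one of the forms has to meet $\Sigma$ in a compact set.

\begin{prp}\label{prp:ham}
Let $f,g$ be $(n-1)$-forms on $P$ with $df=i_{X_f}\oH+A_f$ and $dg=i_{X_g}\oH+A_g$, where $X_f,X_g$ are arbitrary vector fields and $A_f,A_g$ are horizontal. Then $f$ and $g$ are observable, and $i_{X_g}i_{X_f}\oH$ is a covariant bracket of them.
\end{prp}

\begin{proof}
The equations of motion say that $\oH$ vanishes whenever $n$ of its arguments are tangent to the graph of a solution. In particular, $\phi^*df=\phi^*A_f$. Along the graph, split $X_f$ into a tangent vector and a vertical vector $Z_f=(Z_f^i,Z^\mu_{f,i})$. A Jacobi field $u$ defines the vertical vector $\delta\phi=(u^i,\delta p_i^\mu(u))$, and
\[
 \int_\Sigma\delta f(u)=\int_\Sigma\phi^*i_{\delta\phi}\,df=\int_\Sigma\phi^*i_{\delta\phi}i_{Z_f}\oH
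 =\int_\Sigma\bigl(Z_f^i\,\pi_i(u)-u^iZ^\mu_{f,i}\,\dx_\mu\bigr).
\]
By~\eqref{eq:PB}, the bracket is $\int_\Sigma\phi^*i_{Z_g}i_{Z_f}\oH=\int_\Sigma\phi^*i_{X_g}i_{X_f}\oH$.
\end{proof}

A $k$-form is called hamiltonian if $df=i_{X_f}\oH$ for a multivector field $X_f$. Up to sign and exact terms, the graded multisymplectic bracket is again $i_{X_g}i_{X_f}\oH$~\cite{FPR}.

\begin{prp}\label{prp:counter}
Consider the Klein--Gordon field on flat space-time, and let $k\leq n-2$, $l\leq n-1$ and $k+l\geq n-1$. There are hamiltonian forms of degrees $k$ and $l$ for which~\eqref{eq:main} fails with the graded multisymplectic bracket. If $l\leq n-2$, they can be chosen to have no covariant bracket at all.
\end{prp}

\begin{proof}
We have $i_{\partial/\partial p^\mu}i_{\partial/\partial q}\,\oH=\dx_\mu$, so every horizontal form of degree at most $n-1$ is a contraction of~$\oH$. Modulo horizontal forms,
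\[
 i_{\partial/\partial q}\,\oH=d(p^\mu\dx_\mu),\qquad i_{\partial/\partial p^\mu}\,\oH=-dq\wedge\dx_\mu .
\]
Hence, in degrees at most $n-2$, the forms $\chi\,i_\Xi(p^\mu\dx_\mu)$ and $\chi\,q\,\gamma$ are hamiltonian for every function $\chi$, constant multivector $\Xi$ and constant form $\gamma$ on~$M$. Let $\Sigma=\{x^0=0\}$, and let $S\subset\Sigma$ be given by $x^{k+1}=\dots=x^{n-1}=0$.

Suppose $l\leq n-2$, and put $j=k+l-n+1\leq k-1$. With a test function $\chi$ such that $\chi(0)\neq0$, take
\begin{align*}
 f&=\chi\;i_{\partial_{k+1}}\cdots i_{\partial_{n-1}}(p^\mu\dx_\mu),\\
 g&=\chi\,q\;dx^1\wedge\dots\wedge dx^j\wedge dx^k\wedge dx^{k+2}\wedge\dots\wedge dx^{n-1}.
\end{align*}
Let $T_c\subset\Sigma$ be given by $x^{j+1}=\dots=x^{k-1}=0$ and $x^k=c\,x^{k+1}$. It is transversal to $S$, and $S\cap T_c$ is the $(x^1,\dots,x^j)$-plane for every~$c$. We have $\mathsf F_0=\mathsf G_1=0$ and
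\[
 \mathsf F_1=\pm\chi\,\delta(x^{k+1})\cdots\delta(x^{n-1}),\qquad
 \mathsf G_0=\pm c\,\chi\,\delta(x^{j+1})\cdots\delta(x^{k-1})\,\delta(x^k-cx^{k+1}).
\]
The bracket is $\pm c\int_{S\cap T_c}\chi^2\,dx^1\cdots dx^j$. It vanishes for $c=0$ but not for $c=1$, so it is not the integral of a fixed form over the intersection.

Suppose $l=n-1$. Take space to be a torus, so that all supports are spatially compact. Let $f=q\,dx^1\wedge\dots\wedge dx^k$ and $g=i_{\partial_0}\theta_{\mathcal H}$. Then $X_g=\partial_0$ and $i_{X_g}i_{X_f}\oH=i_{\partial_0}df=0$. But $Q_g=-q_0$, so the bracket of the functionals is $-\int_S\partial_0\varphi\;dx^1\cdots dx^k$, which is not identically zero.
\end{proof}

\subsection{The converse theorems}

Every $(n-1)$-form has the covariant bracket $0$ with itself. A converse to Theorem~\ref{thm:bracket} must therefore say against which forms $f$ is tested. There are two natural choices: the fields, and the smearings of $f$ itself. We call a form $g^\mu(x,q)\,\dx_\mu$ with $\supp g$ compact a \emph{field current}. The integrals of field currents include the usual smeared fields.

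\begin{thm}\label{thm:fields}
A local form of any degree $k\leq n-1$ and any differential order is observable if and only if it has a covariant bracket with every field current.
\end{thm}

\begin{proof}
Field currents are observable, so one implication is Theorem~\ref{thm:bracket}. For the other, fix a solution and a Cauchy chart, and let $\ell=(d\circ\delta f)^{\rm red}$. By Lemma~\ref{lem:order}, applied to $df$, we must show that $\ell$ has order at most one. Suppose that its order on the chart is $m\geq2$. Choose the origin so that its principal symbol $\lambda$, a row of $(k+1)$-forms, is nonzero there.

Let $\eta$ be characteristic, $\tau$ timelike and $c$ a constant row. Since $\eta$ and $\tau$ are independent, there is a constant vector $\gamma$ with $\tau\cdot\gamma=0$ and $\eta\cdot\gamma=1$. Choose a field current $g$, supported in the chart, such that near the origin
\[
 \delta g(u)=\psi\,(c\cdot u)\,\gamma^\mu\dx_\mu,\qquad \psi=\frac{(\tau\cdot x)^{m-1}}{(m-1)!},
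\]
and let $h_\phi$ belong to the pair $f,g$. Lemma~\ref{lem:symbol}, applied to each component of $\ell$, gives
\[
 \ell(w_{\Sigma_\nu,g})(0)=\Lambda(\nu),\qquad \Lambda(\nu):=-(\nu\cdot\gamma)\,\rho_{\lambda,c}(\nu),
\]
for $\nu$ near $dx^0$. By Lemma~\ref{lem:pole}, $\Lambda$ is rational and
\begin{equation}\label{eq:Lambda}
 \Lambda(\eta-s\tau)=s^{-m}\lambda(\eta)Rc^T+O(1).
\end{equation}

Let $k=n-1$. Multiplying $f$ by a test function equal to $1$ near $\supp g$ changes neither the brackets nor $\ell$ near the origin. So Proposition~\ref{prp:var} applies. Since $\psi(0)=0$ and $\gamma^\mu\partial_\mu\psi=0$, we have $d(\delta g(u))(0)=0$ for every~$u$. Therefore $\Lambda(\nu)=dh_\phi(0)$ for $\nu$ near $dx^0$, and by rationality for all noncharacteristic $\nu\neq0$. Now~\eqref{eq:Lambda} forces $\lambda(\eta)Rc^T=0$. As $c$ is arbitrary, $\lambda(\eta)$ annihilates $K_\eta$.

Let $k\leq n-2$. For $S\subset\Sigma_\nu$, the hypothesis reads $\int_S\delta f(w_{\Sigma_\nu,g})=\int_Sh_\phi$. Take for $S$ the boundaries of small $(k+1)$-balls. By Stokes' theorem, $\ell(w_{\Sigma_\nu,g})$ and $dh_\phi$ have the same pull-back to $\Sigma_\nu$. Hence
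\[
 \nu\wedge\Lambda(\nu)=\nu\wedge dh_\phi(0),
\]
again as an identity of rational functions. By~\eqref{eq:Lambda}, $s^{-m}(\eta-s\tau)\wedge\lambda(\eta)Rc^T$ is bounded as $s\to0$. Since $m\geq2$, it follows that $\tau\wedge\lambda(\eta)e=0$ for all $e\in K_\eta$. This holds for all timelike $\tau$, and $\lambda(\eta)e$ has degree $k+1<n$. So $\lambda(\eta)$ annihilates $K_\eta$ in this case too.

Since $\ell$ is reduced, Lemma~\ref{lem:pencil}(b) for the covector $dx^0$ gives $\lambda=0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:self}
For a local form $f$ of degree $k\leq n-1$, the following are equivalent.
\begin{itemize}
\item[(a)] Any two of the forms $\alpha\wedge f$, with $\alpha$ a compactly supported $(n-1-k)$-form on $M$, have a covariant bracket.
\item[(b)] $f$ is observable and of first order.
\end{itemize}
For $k\leq n-2$, they hold if and only if $f$ agrees on shell with a form on~$E$.
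\end{thm}

\begin{proof}
If (b) holds, every $\alpha\wedge f$ is observable, and Theorem~\ref{thm:bracket} gives (a). The last sentence follows from Lemma~\ref{lem:hor}. If all the $\alpha\wedge f$ satisfy (b), then so does~$f$. It therefore remains to prove that (a) implies (b) for $k=n-1$.

Fix a solution and a Cauchy chart, and write $(\delta f)^{\rm red}=\ell^\mu\,\dx_\mu$. Suppose that the $\ell^\mu$ have order at most $m$, where $m\geq1$. Take any point of the chart as the origin, and let $\lambda^\mu$ be their symbols of degree $m$ there. Let $\tau$ be timelike and $\chi$ a test function in the chart equal to $1$ near the origin. Apply Proposition~\ref{prp:var} to the pair
\[
 f_\nu=\chi\,(\nu\cdot x)\,f,\qquad g=\chi\,\frac{(\tau\cdot x)^{2m-1}}{(2m-1)!}\,f .
\]
The value $\Phi_\Sigma(0)$ is the same for all $\Sigma$ through the origin. Computing it on one fixed surface shows that it is linear in~$\nu$.

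Now compute it on $\Sigma_\nu$. There $\nu\cdot x$ vanishes near the origin, so $w_{\Sigma_\nu,f_\nu}$ has zero jet at the origin. By Lemma~\ref{lem:symbol}, with $\lambda=\nu_\mu\lambda^\mu$,
\[
 \Phi_{\Sigma_\nu}(0)=\nu_\mu\,\ell^\mu(w_{\Sigma_\nu,g})(0)\,\dx=(-1)^{m-1}\rho_{\lambda,\lambda}(\nu)\,\dx .
\]
Thus the rational function $\rho_{\lambda,\lambda}$ is linear. Let $\eta$ be characteristic. The matrix $R$ is semidefinite with range $K_\eta$, so up to sign it defines a euclidean norm on the dual of~$K_\eta$. By Lemma~\ref{lem:pole},
\[
 s^{-2m}\,\bigl\|(\eta_\mu-s\tau_\mu)\,\lambda^\mu(\eta)|_{K_\eta}\bigr\|^2
\]
is bounded as $s\to0$. Hence $\eta_\mu\lambda^\mu(\eta)$ annihilates $K_\eta$. If $m\geq2$, so does $\tau_\mu\lambda^\mu(\eta)$.

Let $m\geq2$. Timelike covectors span, so every $\lambda^\mu(\eta)$ annihilates $K_\eta$, and Lemma~\ref{lem:pencil}(b) gives $\lambda^\mu=0$. The origin was arbitrary, so $m$ can be lowered. We may therefore take $m=1$, and $f$ is of first order by Lemma~\ref{lem:order}.

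The operator $u\mapsto\partial_\mu(\ell^\mu u)$ now has the second order symbol $\zeta_\mu\lambda^\mu(\zeta)$, which annihilates $K_\eta$ at every characteristic~$\eta$. The same is true of its remainder under division by $W$, so that remainder vanishes by Lemma~\ref{lem:pencil}(b). Lemma~\ref{lem:order} shows that $df$ is of first order.
\end{proof}

We turn to closure under the bracket. A \emph{closed current algebra} is a vector space $\mathfrak L$ of local $(n-1)$-forms, stable under multiplication by $C_c^\infty(M)$, in which any two elements have a covariant bracket belonging to~$\mathfrak L$. Let $\mathfrak C$ be the space of forms
\[
 f_{Y,\beta}=Y^ip_i^\mu\,\dx_\mu+\beta ,
\]
with $Y$ a vertical vector field and $\beta$ an $(n-1)$-form on $E$. These are the space-time versions of the currents of Alekseev and Strobl~\cite{AS} and of Bonelli and Zabzine~\cite{BZ}. We shall use the following condition, which holds for all the lagrangians of Proposition~\ref{prp:sigma}, also when $n=2$.
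\begin{itemize}
\item[(H3)] For each point of $E$ there is a covector $\tau$ such that $W(\tau)$ is uniformly positive definite on the fiber of $P$ over that point.
\end{itemize}

\begin{thm}\label{thm:Lie}
The space $\mathfrak C$ is a closed current algebra, and a covariant bracket of $f_{Y,\beta}$ and $f_{Y',\beta'}$ is
\begin{equation}\label{eq:Courant}
 -[Y,Y']^i\,p_i^\mu\,\dx_\mu+i_{Y'}d\beta-i_Yd\beta' .
\end{equation}
If (H3) holds, every element of every closed current algebra agrees on shell with an element of~$\mathfrak C$. Without (H3), this is still true for the closed current algebras that contain the field currents.
\end{thm}

\begin{proof}
For $f_{Y,\beta}$ we have $\mathsf F_1=Y$ and
\[
 \mathsf F_0\cdot u=u^j\,\frac{\partial Y^i}{\partial q^j}\,p_i^\mu\,\dx_\mu+\varphi^*i_ud\beta .
\]
Inserting this into~\eqref{eq:PB} gives~\eqref{eq:Courant}.

Let $\mathfrak L$ be a closed current algebra. By Theorem~\ref{thm:self}, its elements are observable and of first order.

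\emph{Step 1: for $f_1,f_2\in\mathfrak L$, the form $\{f_1,f_2\}$ of~\eqref{eq:bracket} is observable.} Take two points of $\Req^r$ over the same point of $P$, and solutions realizing them. Choose a test function $\chi$ supported in both domains and equal to $1$ near the base point. The forms $\chi f_1,\chi f_2$ have a covariant bracket $h\in\mathfrak L$. By Theorem~\ref{thm:bracket} and Proposition~\ref{prp:var}, $d\{\chi f_1,\chi f_2\}=dh$ along both solutions. Since $h$ is observable, $d\{f_1,f_2\}$ takes the same value at the two points.

Now fix $f\in\mathfrak L$, replace it by the horizontal form on $P$ with which it agrees on shell, and put $Q=Q_f$. It suffices to show that $Q$ is independent of the velocities. Indeed, $Q$ is then a vertical vector field on $E$, and $f-Q^ip_i^\mu\,\dx_\mu$ comes from a form on $E$ by Lemma~\ref{lem:hor}(c).

\emph{Step 2: the case where $\mathfrak L$ contains the field currents.} Take $g=q^i\gamma^\mu\dx_\mu$ near a given point of $E$, with $\gamma\neq0$ constant. Then $\{g,f\}=Q^i\gamma^\mu\dx_\mu$ there, and~\eqref{eq:hor} reads
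\[
 (\xi\cdot\gamma)\,\xi_\mu\frac{\partial Q^i}{\partial q^j_\mu}=c^{il}\,W(\xi)_{lj}.
\]
At a given point of $P$, choose $\gamma$ annihilated by some $\xi$ with $\det W(\xi)\neq0$. Then $c=0$, and so $\partial Q^i/\partial q^j_\mu=0$.

\emph{Step 3: the Schwinger term.} In the general case,~\eqref{eq:hor} says that
\begin{equation}\label{eq:K}
 K_j^{\mu\nu}=\frac{\partial f^\mu}{\partial q^j_\nu}-Q^iW^{\mu\nu}_{ij}
\end{equation}
is antisymmetric in $\mu,\nu$. For test functions $\chi,\psi$ we have $Q_{\psi f}=\psi Q$ and $A_{\psi f}=\psi A_f+d\psi\wedge f$. So~\eqref{eq:bracket} gives
\begin{equation}\label{eq:Schwinger}
 \{\chi f,\psi f\}=(\chi\,\partial_\nu\psi-\psi\,\partial_\nu\chi)\,s^{\mu\nu}\,\dx_\mu,\qquad s^{\mu\nu}=Q^jK_j^{\mu\nu}.
\end{equation}
Take $\chi=1$ and $\psi=x^\kappa$ near a point. Step~1 and~\eqref{eq:hor} give
\[
 \xi_\mu\xi_\nu\frac{\partial s^{\mu\kappa}}{\partial q^j_\nu}=c^{i\kappa}\,W(\xi)_{ij}.
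\]
Contraction with $\xi_\kappa$ kills the left side, so $c=0$. The choices $(\xi,\kappa)=(dx^0,a)$ and $(dx^a,0)$ now show that $s^{0a}$ is independent of $q_0$ and $q_a$, for each $a\neq0$ and in any chart.

\emph{Step 4: an eikonal equation.} Assume (H3). Fix a point of $E$ and coordinates in which $\tau=dx^0$. Then $L$ is uniformly convex in $q_0$, so $(p^0,q_1,\dots,q_{n-1})$ are global coordinates on the fiber of $P$, ranging over all of $\mathbb R^{nN}$. Fix $a\neq0$ and let only $y=(p^0,q_a)\in\mathbb R^{2N}$ vary. With $K=K^{0a}$, equation~\eqref{eq:K} becomes
\[
 df^0=Q\cdot dp^0+K\cdot dq_a,\qquad df^a=Q\cdot dp^a-K\cdot dq_0 .
\]
Let $I$ be the matrix exchanging the two factors $\mathbb R^N$, and put $Z=I\nabla f^0=(K,Q)$. Then $IZ'$ is symmetric, where the prime denotes the derivative in~$y$. By Step~3, $Z\cdot IZ=2s^{0a}$ is constant, and differentiation gives $Z'Z=0$.

We argue as for entire solutions of the euclidean eikonal equation. The vector field $Z$ is constant along its integral curves. It is therefore complete, with flow $y\mapsto y+tZ(y)$. So $1+tZ'$ is invertible for all real $t$, and $Z'$ has no nonzero real eigenvalue.

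Since $I$ is indefinite, we need hyperbolicity to conclude. The function $\mathsf e=p^0\cdot q_0-L$ has gradient $(q_0,-p^a)$, so $Z\cdot d\nabla\mathsf e=-df^a$. This form is closed, which means that $\mathsf e''Z'$ is symmetric. Hence $(\mathsf e''+bI)Z'$ is symmetric for every real~$b$. On a tangent vector with $\delta q_0=e$ and $\delta q_a=e'$, the quadratic form $\mathsf e''+bI$ takes the value
\[
 \delta p^0\cdot e-\delta p^a\cdot e'+2b\,\delta p^0\cdot e'
 =W(dx^0)(e+be',e+be')-W(dx^a-b\,dx^0)(e',e').
\]
At a given point, choose $b$ so that $dx^a-b\,dx^0$ lies in the hyperplane of (H1). The form is then positive definite, and $Z'$ is self-adjoint with respect to it. So $Z'$ is diagonalizable with real eigenvalues, and therefore $Z'=0$.

Thus $Q$ is independent of $p^0$ and of $q_a$. Since $a$ was arbitrary, $Q$ is constant on the fiber.
\end{proof}

Modulo exact forms and up to an overall sign,~\eqref{eq:Courant} is the Lie bracket of the semidirect product of the vertical vector fields with $\Omega^{n-1}(E)/d\Omega^{n-2}(E)$.

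\begin{rmk}
Hypothesis (H3) cannot be omitted. Take $n=2$, $N=1$ and $L=q_0\,\vartheta(q_1)$, where $\vartheta$ is a non-affine diffeomorphism of $\mathbb R$ with $\vartheta'>0$. The Legendre map is a diffeomorphism, and $W(\xi)=2\vartheta'\xi_0\xi_1+q_0\vartheta''\xi_1^2$ is lorentzian. So (H1) and (H2) hold. The form with $f^0=0$ and $f^1=2q_0\sqrt{\vartheta'}$ satisfies~\eqref{eq:hor} with $Q=1/\sqrt{\vartheta'}$, and it has $s^{01}=-1$. By~\eqref{eq:Schwinger}, the forms $\chi f$ and the $1$-forms on $M$ span a closed current algebra. It does not lie in $\mathfrak C$, even on shell, because $Q$ depends on~$q_1$.
\end{rmk}

\section{Conclusions and Outlook}

For regular hyperbolic theories, the reduction of the Peierls\,--\,De\,Witt bracket to a bracket of forms is governed by a first order balance law. Among the classes of forms that contain the field currents and admit such a reduction, the observable forms are the largest. They also contain every such class of $(n-1)$-forms that is stable under smearing. Being hamiltonian is a stronger condition than needed in degree $n-1$, and it is not sufficient in lower degrees. If the bracket is also required to close, then under (H3) only the algebra $\mathfrak C$ and its subalgebras remain. Within this framework, no other definition of the bracket can produce a larger closed current algebra.

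Two questions are not settled here. For gauge theories, the symbol $W$ is degenerate and the arguments of Section~5 do not apply. Forms of lower degree play a larger role there~\cite{LMGI}, and it would be interesting to find the analogue of Theorem~\ref{thm:fields}. We have also considered only submanifolds that lie in a common Cauchy surface. For timelike separated ones the Green function enters in an essential way, and a description of the bracket by forms would have to take a different shape.

\end{document}
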